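\documentclass[a4paper,10pt,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\title{Channel Polarization by Arbitrary Kernels:\\ Criteria and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}
Mori gave sufficient conditions under which a kernel polarizes every $q$-ary channel. Exact conditions were later found for linear kernels over finite fields and for kernels defined by a binary operation, and the general case was left as an open problem. We show that the general problem is undecidable. This remains true for every fixed kernel size $\ell\ge2$, and also for one fixed alphabet when the size varies. It holds for both two-level and multilevel polarization. On the positive side, we give a finite necessary and sufficient condition for a class that contains both families above and all binary kernels. In particular, a binary kernel is polarizing if and only if it is not a decision tree.

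\mainmatter
\chapter{Introduction}
\section{Overview}
A polar code is built by recursive use of one bijection, called the kernel. The code achieves the symmetric capacity if the kernel polarizes the channel. The first question about a kernel is therefore whether it polarizes every channel. This paper studies that question without assuming linearity or any algebraic structure on the alphabet.

\section{Channel Model and Polarization Problem}
Let $\mathcal X$ be an alphabet of size $q\ge2$. The symmetric capacity $I(W)\in[0,1]$ of a channel $W$ is its mutual information under uniform input. The base of the logarithm is always the size of the input alphabet.

A \textit{kernel} of size $\ell$ is a bijection $g:\mathcal X^\ell\to\mathcal X^\ell$. Let $u=u_0^{\ell-1}$ be uniform, and send $x=g(u)$ through $\ell$ independent copies of $W$, with output $y$. The subchannel $W^{(i)}$ has input $u_i$ and output $(y,u_0^{i-1})$. We call the maps $T_i:W\mapsto W^{(i)}$ the \textit{transforms} of $g$. For a word $b=b_1\dotsm b_n$, possibly empty, $W^b:=W^{(b_1)\dotsm(b_n)}$ is a \textit{descendant} of $W$.

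For independent uniform indices $B_1,B_2,\dotsc$, the sequence $I_n:=I(W^{B_1\dotsm B_n})$ is a bounded martingale. Let $I_\infty$ be its limit.

\begin{definition}
A kernel is polarizing if $P(I_\infty\in\{0,1\})=1$ for every discrete memoryless channel.
\end{definition}

\section{Known Conditions for Polarization}
Ar{\i}kan proved that the binary kernel $(u_0+u_1,u_1)$ is polarizing~\cite{Ar}. Korada, {\c S}a{\c s}o{\u g}lu and Urbanke characterized the polarizing binary matrices~\cite{KSU}. {\c S}a{\c s}o{\u g}lu, Telatar and Ar{\i}kan treated the $2\times2$ matrix over prime fields~\cite{STA}.

Mori~\cite[Theorem 5.12 and Corollary 5.13]{Mo} and Mori and Tanaka~\cite{MT1} showed that an invertible lower triangular matrix over a prime field is polarizing unless it is diagonal. They gave a sufficient condition over other finite fields, and a partial result for non-linear kernels~\cite[Corollary 5.11]{Mo}. The latter is the sufficient condition used by Presman, Shapira, Litsyn, Etzion and Vardy for their binary non-linear kernels~\cite{PSLEV}.

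The closest results to ours are two exact characterizations. Mori and Tanaka settled the case of matrices over any finite field~\cite{MT2}. Nasser settled the case of kernels $(u_0*u_1,u_1)$ for \textit{multilevel} polarization~\cite{Na1}. This notion is implied by the one above, and it requires in particular that $I_\infty$ be almost surely the logarithm of an integer. Nasser states the characterization of general non-linear kernels as an open problem in~\cite{Na1}.

\section{Contribution of the Paper}
\subsection{Undecidability}
The main result, Theorem~\ref{thm:main}, is that this problem has no effective solution. No algorithm decides from the table of a kernel whether it is polarizing, even when $\ell=2$. Uncomputability is known for the capacity of channels with memory~\cite{EP}. Here all channels are memoryless, and the computation is carried out by the polarization process.

\subsection{Necessary and sufficient conditions}
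Theorem~\ref{thm:stable} gives an exact, necessarily non-effective, condition for every kernel. Theorem~\ref{thm:finite} turns it into a finite test for a class that contains the kernels of~\cite{MT2} and~\cite{Na1}, those of~\cite[Corollary 5.11]{Mo}, and all binary kernels.

\section{Organization of the Paper}
Chapter~\ref{chap:cond} proves the two conditions. Chapter~\ref{chap:comp} constructs kernels whose transforms act as instructions on a set of registers. Chapter~\ref{chap:und} uses them to prove undecidability.

\section{Notations and Useful Facts}
We identify a channel with its \textit{Blackwell measure}, the law of the posterior vector $p=P(X=\cdot\mid Y)$ under uniform input; see~\cite{GR,Na2}. From now on, a \textit{channel} is any probability measure on the simplex of $\mathcal X$ whose mean is uniform. Its output law given $x$ is $q\,p(x)W(\mathrm dp)$, so outputs need not be discrete.

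Channels form a compact convex metrizable set in the weak topology. A convex combination is a random choice of channel that is known to the receiver. The functional $I(W)=\int(1-H(p))\,\mathrm dW$ is continuous, and we extend it linearly to signed measures. It equals $0$ only at the useless channel and $1$ only at the noiseless channel. We write $V\otimes V'$ for the independent parallel use of two channels.

Let $g^{(i)}(V_0,\dotsc,V_{\ell-1})$ be the $i$-th subchannel when $x_j$ is sent through $V_j$. For posteriors $p_0,\dotsc,p_{\ell-1}$ and a prefix $u_0^{i-1}$, put
\[
v(u_i):=\sum_{u_{i+1}^{\ell-1}}\prod_j p_j(g(u)_j),\qquad |v|:=\sum_{u_i}v(u_i).
\]
By Bayes' rule, for continuous $\phi$,
\begin{equation}\label{eq:bayes}
\int\phi\;\mathrm dg^{(i)}(V_0,\dotsc,V_{\ell-1})
=\int\sum_{u_0^{i-1}}|v|\,\phi(v/|v|)\;\mathrm dV_0\dotsm\mathrm dV_{\ell-1},
\end{equation}
where a term with $v=0$ is zero. The integrand is continuous. Hence $g^{(i)}$ is continuous on channels and extends multilinearly to signed measures. The chain rule reads
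\begin{equation}\label{eq:chain}
\sum_i I\bigl(g^{(i)}(V_0,\dotsc,V_{\ell-1})\bigr)=\sum_jI(V_j).
\end{equation}
If $W$ is degraded from $W'$, then $W^b$ is degraded from $W'^b$. We often specify a kernel by its inverse $x\mapsto u$.

\chapter{Conditions for Channel Polarization}\label{chap:cond}
\section{Introduction}
We first reduce polarization to the absence of channels whose capacity never moves. The compactness argument is in the spirit of~\cite{Na3}. We then derive the finite test.

\section{Stable Channels}
\begin{definition}
A channel $W$ is stable of level $c$ if $0<c<1$ and $I(W^b)=c$ for every word $b$.
\end{definition}
For $x\ne x'$ and $\epsilon\in(0,1]$, let $E_{x,x',\epsilon}$ be the channel that erases the inputs $x$ and $x'$ with probability $\epsilon$ and otherwise outputs its input.

\begin{theorem}\label{thm:stable}
For any kernel $g$, the following are equivalent.
\begin{itemize}
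\item[(a)] $g$ is polarizing.
\item[(b)] $\inf_bI(E_{x,x',\epsilon}^b)=0$ for all $x\ne x'$ and $\epsilon\in(0,1]$.
\item[(c)] $g$ has no stable channel.
\item[(d)] $P(I_\infty\in\{0,1\})=1$ for every channel, discrete or not.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (d) implies (a). Since $I(E_{x,x',\epsilon})<1$, (a) implies (b).

Suppose that $W$ is stable of level $c$. It is not noiseless, so the output laws of some inputs $x\ne x'$ have a common part of mass $\epsilon>0$. Then $W$ is degraded from $E_{x,x',\epsilon}$, and $I(E^b_{x,x',\epsilon})\ge c$ for all $b$. Thus (b) implies (c).

Assume (c), and put $W_n:=W^{B_1\dotsm B_n}$. Orthogonality of martingale increments gives, for each $m$,
\[
\ell^{-m}\,\mathbb E\sum_n\sum_{|b|=m}\bigl(I(W_n^b)-I_n\bigr)^2=\sum_n\mathbb E(I_{n+m}-I_n)^2\le m .
\]
So almost surely $I(W_n^b)\to I_\infty$ for every $b$. By continuity, any limit point $V$ of $(W_n)$ has $I(V^b)=I_\infty$ for every $b$. Now (c) forces $I_\infty\in\{0,1\}$.
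\end{proof}

\section{A Finite Criterion}
A \textit{cell} of level $i$ is the set of all $g(u)$ with a given prefix $u_0^{i-1}$. A \textit{subcube} of $\mathcal X^\ell$ is obtained by fixing some coordinates and leaving the others free.

\begin{definition}
A kernel is a decision tree if all its cells are subcubes. Otherwise, let $k$ be the largest level with a cell that is not a subcube. The kernel is systematic if, for each $u_0^{k-1}$, there are an index $j$ and a permutation $\sigma$ of $\mathcal X$ such that $g(u)_j=\sigma(u_k)$ for all $u_k^{\ell-1}$.
\end{definition}
The level $k$ plays the role of the last row of weight greater than one in~\cite{KSU,Mo}. The following kernels are systematic unless they are decision trees.
\begin{itemize}
\item All binary kernels. Two disjoint subcubes fix some common coordinate to different values.
\item Kernels for which, after a permutation of coordinates, $(u_0^{i-1},x_i^{\ell-1})$ determines $x$ for each $i$. Here the cells of level $k+1$ have free coordinates $k+1,\dotsc,\ell-1$, and one takes $j=k$. This covers all invertible matrices over fields and all kernels $(u_0*u_1,u_1)$.
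\item The kernels of~\cite[Corollary 5.11]{Mo}, for which $k=\ell-1$.
\end{itemize}

For a family $\mathcal A$ of non-empty subsets of $\mathcal X$, let $\mathcal A^{(i)}$ consist of the non-empty sets
\[
\{u_i\mid g(u)\in A_0\times\dotsb\times A_{\ell-1}\text{ for some }u_{i+1}^{\ell-1}\},
\]
where $A_j\in\mathcal A$ and $u_0^{i-1}$ are arbitrary. Let $\mathcal A_{x,x'}$ consist of $\{x,x'\}$ and all singletons.

\begin{definition}
A kernel is spreading if for all $x\neq x'$ there is a word $b$ with $\mathcal X\in\mathcal A_{x,x'}^b$.
\end{definition}
There are finitely many families, so this is a reachability question in a finite graph.

\begin{theorem}\label{thm:finite}
A polarizing kernel is spreading and is not a decision tree. A systematic kernel is polarizing if and only if it is spreading.
\end{theorem}

Every binary kernel is spreading, since $\{x,x'\}=\mathcal X$. This gives the following.
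\begin{corollary}
A binary kernel is polarizing if and only if it is not a decision tree.
\end{corollary}

Let $\mathcal A(W)$ be the family of sets that occur with positive probability as the support of the posterior. By~\eqref{eq:bayes}, $\mathcal A(W^b)=\mathcal A(W)^b$. Call $W$ \textit{positive} if $\mathcal X\in\mathcal A(W)$. Descendants of a positive channel are positive.

Let $\operatorname{sp}(W)\subseteq\mathbb R^{\mathcal X}$ be the linear span of the support of the measure $W$. We say that $W$ has \textit{full rank} if $\operatorname{sp}(W)=\mathbb R^{\mathcal X}$. Equivalently, its $q$ output laws are linearly independent.

\begin{lemma}\label{lem:rank}
Let $g$ be spreading. If $I(W)<1$, then $W$ has a positive descendant. If $I(W)>0$, then $W$ has a descendant of full rank.
\end{lemma}
\begin{proof}
If $I(W)<1$, there are $x\neq x'$ such that each member of $\mathcal A_{x,x'}$ lies in a member of $\mathcal A(W)$. This relation passes to descendants, which proves the first claim.

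Let $\mathcal C$ be the set of channels with no descendant of full rank. Full rank is the open condition $\det\int p^{\mathsf T}p\,\mathrm dW\ne0$, so $\mathcal C$ is compact. Hence $c:=\max_{\mathcal C}I$ exists, and $c<1$. Suppose that $c>0$. The set $\mathcal C$ is closed under transforms, so by~\eqref{eq:chain} all descendants of a maximizer are maximizers. By the first claim, some maximizer $W$ is positive.

Since $W$ is not useless, $\operatorname{sp}(W)$ contains a vector $z\ne0$ with coordinate sum zero. For small $\delta>0$, both $p\pm\delta z$ lie in the simplex with positive probability. Replace each such $p$ by these two vectors with equal probabilities. The resulting channel $W'$ has $\operatorname{sp}(W')\subseteq\operatorname{sp}(W)$, and $I(W')>c$ by strict concavity of entropy.

By~\eqref{eq:bayes} and multilinearity, $\operatorname{sp}(W^{(i)})$ is spanned by the vectors $v$ with all $p_j\in\operatorname{sp}(W)$. Hence $\operatorname{sp}(W'^b)\subseteq\operatorname{sp}(W^b)$ for all $b$. So $W'\in\mathcal C$, contradicting the choice of $c$.
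\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If spreading fails for $x,x'$, then $I(E_{x,x',1/2}^b)\ge1-\log(q-1)>0$ for all $b$. So $g$ is not polarizing.

If $g$ is a decision tree, each cell is split into $q$ disjoint subcubes, which must all fix the same additional coordinate. Given the prefix, $W^{(i)}$ is then $W$ with relabeled inputs. Thus $I(W^{(i)})=I(W)$ for every $W$, and $g$ is not polarizing.

Let $g$ be systematic and spreading, and suppose that it has a stable channel $W$. By Lemma~\ref{lem:rank}, we may assume that $W$ is positive and has full rank. Condition on a prefix $u_0^{k-1}$ and take $j$ as in the definition. Let $X'$ and $Y'$ be the inputs and outputs at the coordinates other than $j$. Then
\[
I(U_k;Y_j,Y')=I(W)+I(U_k;Y'\mid Y_j).
\]
The average over prefixes is $I(W^{(k)})=I(W)$, so the last term vanishes for every prefix.

The outputs $Y_j$ and $Y'$ are independent given $U_k$. With positive probability, $Y_j$ leaves every value of $U_k$ possible. Therefore the law of $Y'$ given $U_k=u_k$ does not depend on $u_k$. Products of full-rank channels have full rank, so the same is true of $X'$. Thus the $q$ subcubes that form the cell have the same projection away from coordinate $j$, and the cell is a subcube. This holds for every prefix and contradicts the choice of $k$. By Theorem~\ref{thm:stable}, $g$ is polarizing.
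\end{proof}

\chapter{Computation by Channel Transforms}\label{chap:comp}
\section{Introduction}
A kernel that is not systematic can undo its own polarization. Take $\mathcal X=\{0,1\}^2$, $\ell=3$, $x_j=(a_j,b_j)$, and
\[
u_0=(a_0,a_1+a_2),\qquad
(u_1,u_2)=\begin{cases}((a_2,b_1),(b_0,b_2)),&a_0=0,\\ ((b_0,b_1),(a_2,b_2)),&a_0=1.\end{cases}
\]
Let $W$ erase its two bits independently, with probabilities $\epsilon$ and $2\epsilon-\epsilon^2$. The bit $a_1+a_2$ has erasure probability $2\epsilon-\epsilon^2$. Given this bit, $a_2$ has erasure probability $\epsilon^2$, and the random exchange with $b_0$ restores the value $\epsilon$. Hence $W^{(0)}=W^{(1)}=W^{(2)}=W$.

In this chapter we build larger equilibria of this kind. Data will be stored in the difference of two component channels whose sum stays fixed.

\section{Preliminaries}
\begin{lemma}\label{lem:comb}
Let $g$ and $g'$ be kernels on $\mathcal X$ with transforms $T_i$ and $T'_j$.
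\begin{itemize}
\item[(a)] There is a kernel, their sum, whose transforms are all $T_i$ and all $T'_j$.
\item[(b)] For any index set $\mathcal I$, there is a kernel whose transforms are $T_i$ for $i\notin\mathcal I$ and $T_j'\circ T_i$ for $i\in\mathcal I$.
\end{itemize}
Both kernels are computable from the given data.
\end{lemma}
\begin{proof}
For (a), use $g$ and $g'$ on disjoint blocks. For (b), let $\ell'$ be the size of $g'$, and apply $g^{-1}$ to $\ell'$ disjoint blocks. List the $\ell'$ results of index $0$, then those of index $1$, and so on. Apply $g'^{-1}$ to each group whose index is in $\mathcal I$. Given the earlier groups, group $i$ is seen through $\ell'$ independent copies of $W^{(i)}$.
\end{proof}

\begin{definition}
Let $x$ be the concatenation of independent uniform bit strings, sent through channels $V_1,\dotsc,V_m$ with joint output $y$. Let $e(x)$ and $f(x)$ be bit strings of fixed lengths such that $(e(x),f(x))$ is uniform. The map from $(V_1,\dotsc,V_m)$ to the channel $f(x)\to(y,e(x))$ is called an operation.
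\end{definition}
As in~\eqref{eq:bayes}, operations extend multilinearly to signed measures, and they multiply total masses. Substituting one operation into an argument of another gives an operation: one concatenates the two strings $e$. An operation is \textit{two-bit} if its arguments and its value have input alphabet $\{0,1\}^2$.

\begin{lemma}\label{lem:pad}
For any finite set of two-bit operations, there are a power of two $k$ and an index $0<t<k$ with the following property. Each operation $o$ in the set has a kernel $h$ of size $k$ on $\{0,1\}^2$ such that, for all channels $V_j$,
\[
h^{(0)}(V_0,\dotsc,V_{k-1})=V_0,\qquad h^{(t)}(V_0,\dotsc,V_{k-1})=o(V_1,\dotsc,V_m).
\]
\end{lemma}
\begin{proof}
Take $t$ large and then $k$ large. Let $h^{-1}$ list the letter $x_0$, then $e(x_1^m)$, then bits of $x_{m+1}^{k-1}$ until $2t$ bits are listed, and then $f(x_1^m)$. These $2t+2$ bits are uniform, so the list can be completed to a bijection.
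\end{proof}

\section{Routing Kernels}
Let $\mathcal H$ be a list of kernels of size $k$ on $\{0,1\}^2$, and let $\mathcal R$ be a finite set. Assume that $k$, $|\mathcal H|$ and $|\mathcal R|$ are powers of two. Put
\[
\mathcal S:=\{0,\dotsc,k-1\}\times\mathcal R\times\{+,-\},\qquad
\mathcal X:=(\{0,1\}^2)^{\mathcal S},\qquad \Omega:=\mathcal H\times\mathcal S^k.
\]
Elements of $\mathcal S$ are \textit{slots}, and the first component of a slot is its \textit{type}. A \textit{state} is a product channel $W=\bigotimes_{s\in\mathcal S}V_s$. If $\bar V$ is the mean of the $V_s$, then $I(W)=I(\bar V)$. For $\omega=(h,s_0,\dotsc,s_{k-1})\in\Omega$, write
\[
V^{(i)}_\omega:=h^{(i)}(V_{s_0},\dotsc,V_{s_{k-1}}).
\]

\begin{lemma}\label{lem:route}
For each slot $s$, let $w_s$ be a probability distribution on $\Omega$ with dyadic rational values. Assume that the mean of $w_s$ over the slots of each type is uniform. Then there is a kernel on $\mathcal X$ whose transforms act on states as the identity and as the following maps $\Theta_0,\dotsc,\Theta_{k-1}$. The map $\Theta_i$ replaces $V_s$ by $\sum_\omega w_s(\omega)V_\omega^{(i)}$ for all $s$ of type $i$, and leaves the other slots unchanged.
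\end{lemma}
\begin{proof}
Choose a power of two $L$ such that all $Lw_s(\omega)$ are integers. Form a list of $L|\mathcal S|/k$ jobs labeled by elements of $\Omega$, with all labels equally frequent. By the assumption this is possible, and for each $i$ the list can be partitioned into classes $\mathcal J_s$, one for each slot of type $i$, such that $\mathcal J_s$ contains $Lw_s(\omega)$ jobs labeled $\omega$. Number the jobs of each class by $\mathbb Z_L$.

A job labeled $(h,s_0,\dotsc,s_{k-1})$ takes the contents of slots $s_0,\dotsc,s_{k-1}$ of some letters of $x$. It applies $h^{-1}$ and obtains results numbered $0,\dotsc,k-1$. By symmetry, the whole list requests each slot exactly $L$ times. We serve the requests from $L$ letters, using each slot of each letter once.

The inverse kernel first lists some additional letters unchanged. From their bits it reads independent uniform shifts $\rho_s\in\mathbb Z_L$, $s\in\mathcal S$. Then, for $i=0,\dotsc,k-1$, it lists a group of $L$ letters indexed by $\lambda\in\mathbb Z_L$. In letter $\lambda$ of group $i$, each slot $s$ of type $i$ receives result $i$ of job $\lambda+\rho_s$ of $\mathcal J_s$. Each slot is now vacant in $(k-1)L$ letters. We fill these vacancies, in a fixed way, from the same slot of $(k-1)L$ further letters of $x$. For fixed shifts, every result and every filler appears exactly once. Hence the map is a bijection.

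Let the channel be a state. All slots of all letters of $x$ are then observed independently. The initial letters give the identity transform. Fix the shifts and consider a letter of group $i$. Its slots come from distinct jobs or from untouched fillers. For each of these jobs, exactly the results $0,\dotsc,i-1$ were listed earlier. So the subchannel is a product, with factor $V_\omega^{(i)}$ for a job labeled $\omega$ and factor $V_s$ for a filler. The shifts are independent and known to the receiver. Averaging over them gives $\Theta_i$.
\end{proof}

\section{Registers and Instructions}
Regard the elements $R\in\mathcal R$ as variables, called \textit{registers}, and let $V$ be one more variable. A \textit{polynomial} is a dyadic linear combination of two-bit operations whose arguments are registers or $V$. Repeated arguments are allowed. Polynomials are closed under substitution.

A polynomial is \textit{centered} if its total mass is zero whenever $V$ is a channel and all registers have total mass zero. An \textit{instruction} assigns a centered polynomial $\Phi_R$ to each register $R$.

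\begin{proposition}\label{prop:machine}
For any finite non-empty set of instructions, there are a set of slots $\mathcal S$, distinct slots $s_*$ and $R^\pm$ $(R\in\mathcal R)$, a number $\eta>0$, and one kernel on $(\{0,1\}^2)^{\mathcal S}$ for each instruction, with the following properties. In a state, give the variables the values $V:=V_{s_*}$ and $R:=V_{R^+}-V_{R^-}$.
\begin{itemize}
\item[(a)] Every transform maps states to states and is either active or passive. An active transform fixes $V$ and replaces all registers $R$ simultaneously by $\eta\Phi_R$. A passive transform fixes all registers. Each kernel has an active transform.
\item[(b)] Some passive transform replaces $V$ by $\bar V$.
\item[(c)] For each $c\in(0,1)$, there is a set $\mathcal E_c$ of states that is closed under all these transforms and contains a state with all registers zero. All $W\in\mathcal E_c$ have the same $V$, and $I(W)=I(V)=c$.
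\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pad} to the operations in the instructions, and let $\mathcal H$ list the resulting kernels. Repeating kernels and adding unused registers, make $|\mathcal H|$ and $|\mathcal R|$ powers of two. Let $R^\pm:=(t,R,\pm)$, and let $s_*$ be any slot of type $0$.

Fix an instruction. Expanding each register as a difference gives
\[
\Phi_R=\sum_\omega\gamma_R(\omega)V_\omega^{(t)}
\]
with dyadic coefficients. Their sum is zero because $\Phi_R$ is centered. For a small dyadic $\eta>0$, put
\[
w_{R^\pm}(\omega):=\frac1{|\Omega|}\pm\frac\eta2\gamma_R(\omega),
\]
and let every other $w_s$ be uniform. Take the kernel of Lemma~\ref{lem:route}, and define
\[
G_i(V):=\frac1{|\mathcal H|}\sum_{h\in\mathcal H}h^{(i)}(V,\dotsc,V).
\]
By multilinearity, the uniform mean of $V_\omega^{(i)}$ is $G_i(\bar V)$. For $i\neq t$, the map $\Theta_i$ therefore sets all slots of type $i$ to $G_i(\bar V)$. The map $\Theta_t$ sets the slots $R^\pm$ to $G_t(\bar V)\pm\eta\Phi_R/2$. This proves (a), with $\Theta_t$ active. Since $G_0$ is the identity, $\Theta_0$ gives (b).

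The map $k^{-1}\sum_iG_i$ is continuous and preserves $I$ by~\eqref{eq:chain}. The channels on $\{0,1\}^2$ with $I=c$ form a non-empty compact convex set. By the Schauder--Tychonoff theorem, the map has a fixed point $V^*$ in this set. Let $\mathcal E_c$ consist of the states with
\[
V_s=G_i(V^*)\quad\text{for $s$ of type $i\ne t$},\qquad
V_{R^+}+V_{R^-}=2G_t(V^*)\quad\text{for all }R.
\]
These states have $\bar V=V=V^*$. Now (c) follows from the description of the $\Theta_i$.
\end{proof}

\chapter{Undecidability of Channel Polarization}\label{chap:und}
\section{Introduction}
\begin{theorem}\label{thm:main}
There is an integer $q_0$ such that no algorithm decides whether a kernel on an alphabet of size $q_0$ is polarizing. For each fixed $\ell\ge2$, no algorithm decides whether a kernel of size $\ell$ on a finite alphabet is polarizing. Both statements also hold for multilevel polarization.
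\end{theorem}

We reduce from a problem of Conway.
\begin{proposition}\cite{Co}\label{prop:conway}
There is a map
\[
F(dm+i)=\alpha_im+\beta_i\qquad(m\ge0,\ 0\le i<d),
\]
with non-negative integers $\alpha_i,\beta_i$, such that the set $\mathcal N$ of those $n$ whose orbit $n,F(n),F(F(n)),\dotsc$ contains $1$ is not recursive.
\end{proposition}
To obtain this form, take a counter machine with a non-recursive halting set that empties its counters before halting. Encode a configuration as the product of prime powers for the counters and a further prime for the control state, using $1$ for the halting state. Each step multiplies the code by a rational number that depends only on its residue modulo the product $d$ of these primes.

To simulate $F$, we need a polynomial that vanishes when two stored integers are \textit{different}. We obtain it by representing integers by orthogonal vectors.

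\section{Preliminaries}
Describe a binary posterior by $\theta=p(0)-p(1)\in[-1,1]$. Let $\mathcal B$ be the space of finite signed measures on $[-1,1]$ that are invariant under $\theta\mapsto-\theta$. It is spanned by the symmetric binary channels.

We use the check-node and variable-node convolutions of density evolution, together with their standard multiplicative functionals~\cite{RU}. For input bits $x,x'$, the operation $a\boxast a'$ has $f=x+x'$ and empty $e$. The operation $a\varoast a'$ has $e=x+x'$ and $f=x$. On symmetric channels, $\varoast$ amounts to two independent observations of one bit, so it is commutative and associative.

The operation $\boxast$ multiplies the values of $\theta$. Hence the moments $m_j(a):=\int\theta^{2j}\,\mathrm da$, $j\ge0$, satisfy $m_j(a\boxast a')=m_j(a)m_j(a')$. They determine $a$. The Taylor series of binary entropy gives
\[
I(a)=\sum_{j\ge1}\kappa_jm_j(a),\qquad \kappa_j:=\frac1{2j(2j-1)\ln2}.
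\]
For real $\xi$, put
\[
\hat a(\xi):=\int\sqrt{1-\theta^2}\,\cos\Bigl(\xi\ln\frac{1+\theta}{1-\theta}\Bigr)\mathrm da,
\]
with integrand zero at $\theta=\pm1$. For a symmetric channel with output densities $w_0,w_1$, this equals $\int w_0^{1/2+\mathrm i\xi}w_1^{1/2-\mathrm i\xi}$. It is therefore multiplicative under $\varoast$. The Fourier integral $\int_{\mathbb R}\cos(\xi z)/\cosh(\pi\xi)\,\mathrm d\xi=1/\cosh(z/2)$ yields
\begin{equation}\label{eq:fourier}
m_0(a)-m_1(a)=\int_{\mathbb R}\frac{\hat a(\xi)}{\cosh\pi\xi}\,\mathrm d\xi .
\end{equation}

We regard the algebraic tensor product $\mathcal B\otimes\mathcal B$ as a space of signed measures on two-bit posteriors. For $P$ in this space, define $P_{[j]}\in\mathcal B$ linearly by $(r\otimes a)_{[j]}:=m_j(r)a$. If all $P_{[j]}$ vanish, then $P=0$. Additivity of mutual information gives
\begin{equation}\label{eq:I}
2I(P)=\sum_{j\ge1}\kappa_j\bigl(m_0(P_{[j]})+m_j(P_{[0]})\bigr).
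\end{equation}
Define symmetric bilinear forms by $\langle P,Q\rangle_j:=m_j(P_{[j]}\varoast Q_{[j]})$.

Let $[P,Q]R$ be the two-bit operation with inputs $(x_1,z_1),(x_2,z_2),(x_3,z_3)$ and
\[
e=z_1+z_2,\qquad f=(x_1+x_2+x_3+z_1,\ z_3).
\]
It maps $(r_1\otimes a_1,r_2\otimes a_2,r_3\otimes a_3)$ to $\bigl(r_1\boxast r_2\boxast r_3\boxast(a_1\varoast a_2)\bigr)\otimes a_3$. Hence it preserves $\mathcal B\otimes\mathcal B$, and
\begin{equation}\label{eq:bracket}
([P,Q]R)_{[j]}=\langle P,Q\rangle_j\,R_{[j]}.
\end{equation}
A product $[P,Q][P',Q']R$ means $[P,Q]([P',Q']R)$.

\section{An Orthogonal Sequence}
Let $V$ be a channel on $\{0,1\}^2$ with $0<I(V)<1$ and input $(x,x')$. Let $z$ be an input bit of a second copy of $V$. The operations
\[
(e,f)=(z,\ x+z),\qquad (e,f)=((z,x),\ x'+z)
\]
give two symmetric binary channels. By the chain rule, their mean $D$ has $I(D)=I(V)$.

Apply the operation $f=x_1+x_2x_3$, with empty $e$, to three copies of $D$. Call the result $C$. Its posterior is
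\[
\theta=\theta_1(1+\theta_2+\theta_3-\theta_2\theta_3)/2,
\]
so $C$ is symmetric. Moreover,
\begin{equation}\label{eq:C}
C(\{0<\theta<1\})>0 .
\end{equation}
Indeed, if $D$ gives positive mass to $(0,1)$, take all $\theta_i$ in this interval. Otherwise $D$ has atoms at $0$ and $1$, and $(\theta_1,\theta_2,\theta_3)=(1,0,0)$ gives $\theta=1/2$.

Let $\mathsf MP$ be the operation on $P$ and $C$, with inputs $(x,z)$ and $z'$, given by $e=z+z'$ and $f=(x,z)$. Then $\mathsf M(r\otimes a)=r\otimes(a\varoast C)$. So $\mathsf M$ is self-adjoint for every form $\langle\cdot,\cdot\rangle_j$. We use the three-term recurrence of Lanczos~\cite{La} with denominators cleared:
\begin{align*}
P_0&:=C\otimes(C\varoast C-C),\\
P_1&:=[P_0,P_0]\mathsf MP_0-[\mathsf MP_0,P_0]P_0,\\
P_{n+1}&:=\Gamma(P_{n-1},P_n),
\end{align*}
where
\[
\Gamma(Q,P):=[P,P][Q,Q]\mathsf MP-[\mathsf MP,P][Q,Q]P-[\mathsf MP,Q][P,P]Q .
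\]
Each $P_n$ is a centered polynomial in $V$ with values in $\mathcal B\otimes\mathcal B$. Likewise $\Gamma$ is a centered polynomial. It is homogeneous of degree $2$ in $Q$ and of degree $3$ in $P$.

\begin{lemma}\label{lem:orth}
If $n\neq n'$, then $\langle P_n,P_{n'}\rangle_j=0$ for every $j\ge0$. Moreover, $\langle P_n,P_n\rangle_1\ne0$ for every $n$.
\end{lemma}
\begin{proof}
Fix $j$. On $\mathcal B$, write $\mathsf Ma:=a\varoast C$ and $\langle a,a'\rangle:=m_j(a\varoast a')$. Put $v_n:=(P_n)_{[j]}$ and $\nu_n:=\langle v_n,v_n\rangle$. By~\eqref{eq:bracket}, $v_1=\nu_0\mathsf Mv_0-\langle\mathsf Mv_0,v_0\rangle v_0$, and for $n\geq1$
\[
v_{n+1}=\nu_n\nu_{n-1}\mathsf Mv_n-\langle\mathsf Mv_n,v_n\rangle\nu_{n-1}v_n-\langle\mathsf Mv_n,v_{n-1}\rangle\nu_nv_{n-1}.
\]
We claim that if $\nu_0,\dotsc,\nu_{n-1}$ are non-zero, then $v_0,\dotsc,v_n$ are pairwise orthogonal and $v_n=\pi_n(\mathsf M)v_0$ for a real polynomial $\pi_n$ of degree exactly $n$. In the induction step, the coefficients make $v_{n+1}$ orthogonal to $v_n$ and $v_{n-1}$. For $m\le n-2$, the vector $\mathsf Mv_m$ lies in the span of $v_0,\dotsc,v_{n-1}$. Hence $\langle\mathsf Mv_n,v_m\rangle=\langle v_n,\mathsf Mv_m\rangle=0$. The degree increases by one because the coefficient of $\mathsf Mv_n$ is non-zero. This proves the claim.

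If $n$ is the first index with $\nu_n=0$, then $v_{n+1}$ is a multiple of $v_n$. Thus $\nu_{n+1}=0$, and $v_{n+2}=v_{n+3}=\dotsb=0$. Pairwise orthogonality holds in this case too.

Now let $j=1$, so that $v_0=m_1(C)(C\varoast C-C)$. For a non-zero real polynomial $\pi$, the measure $a=\pi(\mathsf M)v_0$ has total mass zero. By~\eqref{eq:fourier},
\[
\langle a,a\rangle=-m_1(C)^2\int_{\mathbb R}\frac{\pi(\hat C(\xi))^2\,\hat C(\xi)^2\,(1-\hat C(\xi))^2}{\cosh\pi\xi}\,\mathrm d\xi .
\]
By~\eqref{eq:C}, $m_1(C)>0$, and the continuous function $\hat C$ takes a value smaller than $\hat C(0)$. Its range therefore contains an interval, and $\langle a,a\rangle<0$. Induction with the claim gives $\nu_n\ne0$ for all $n$.
\end{proof}

\section{Kernels on a Fixed Alphabet}
\begin{proposition}\label{prop:fixed}
There are an alphabet $\mathcal X$ and a computable sequence of kernels $g_{n_0}$ on $\mathcal X$ with the following properties. If $n_0\in\mathcal N$, then $g_{n_0}$ is polarizing. If $n_0\notin\mathcal N$, then $g_{n_0}$ has stable channels of every level $c\in(0,1)$.
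\end{proposition}

\subsection{Construction}
The registers are $N$, $Z$, and the pairs $(J_i,J_i')$ and $(K_i,K_i')$ for $0\le i<d$. A pair \textit{holds} $n$ if its entries are positive multiples of $P_n$ and $P_{n+1}$. To \textit{advance} a pair is to apply $(Q,P)\mapsto(P,\Gamma(Q,P))$. By homogeneity, a pair that holds $n$ then holds $n+1$.

We use the following instructions. A register that is not mentioned has $\Phi_R=R$.
\begin{itemize}
\item \textsc{Reset}: for all $i$, $(J_i,J_i')\leftarrow(P_i,P_{i+1})$ and $(K_i,K_i')\leftarrow(P_{\beta_i},P_{\beta_i+1})$.
\item \textsc{Step}: for all $i$, advance $(J_i,J_i')$ $d$ times and $(K_i,K_i')$ $\alpha_i$ times.
\item \textsc{Jump}: $N\leftarrow\sum_i[N,J_i]K_i$.
\item \textsc{Check}: $Z\leftarrow[N,P_1][N,P_1](C\otimes C)$.
\item \textsc{Copy}$_i$, for $0\le i<d$: $N\leftarrow J_i$.
\end{itemize}
Apply Proposition~\ref{prop:machine} to this list. The list depends only on $F$, and so does the alphabet $\mathcal X$. We need three more kernels on $\mathcal X$.

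\textsc{Load}. Write $n_0=dm_0+i_0$. Consider the sequence consisting of \textsc{Reset}, $m_0$ copies of \textsc{Step}, and \textsc{Copy}$_{i_0}$. Working backward with Lemma~\ref{lem:comb}(b), attach the remainder of the sequence to the active transforms of each member. A transform of the resulting kernel either performs the whole sequence actively, or performs a proper initial segment actively and ends with a passive transform.

\textsc{Shuffle}. Identify $\mathcal S$ with $\mathbb Z_{|\mathcal S|}$. This kernel has size $|\mathcal S|$, and slot $s$ of $u_j$ is slot $s$ of $x_{j+s}$. Its transforms fix every state. Its first transform maps any channel to a state, because the slots of $u_0$ come from different letters.

\textsc{Compare}. This kernel has size $2$ and exchanges slot $Z^-$ of $x_0$ with slot $Z^+$ of $x_1$. Its transforms fix every state with $Z=0$. On any state, its first transform changes the symmetric capacity by $I(Z)/|\mathcal S|$.

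Let $g_{n_0}$ be the sum of \textsc{Reset}, \textsc{Step}, \textsc{Jump}, \textsc{Check}, \textsc{Load}, \textsc{Shuffle} and \textsc{Compare}. Note that \textsc{Copy} occurs only inside \textsc{Load}.

\subsection{Proof of Proposition~\ref{prop:fixed} for $n_0\notin\mathcal N$}
Fix $c\in(0,1)$. The channel $V$, and hence each $P_n$, is the same throughout $\mathcal E_c$. Consider the states in $\mathcal E_c$ that satisfy the following conditions.
\begin{itemize}
\item[(c1)] There is $m\geq0$ such that, for all $i$, the pair $(J_i,J_i')$ holds $dm+i$ and the pair $(K_i,K_i')$ holds $F(dm+i)$.
\item[(c2)] $N\in\mathcal B\otimes\mathcal B$, and there is $n$ in the orbit of $n_0$ such that $N_{[j]}\in\mathbb R\,(P_n)_{[j]}$ for all $j$.
\item[(c3)] $Z=0$.
\end{itemize}
Such a state exists: apply \textsc{Reset} actively to the state with zero registers. We show that every transform of $g_{n_0}$ preserves the conditions.

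Scaling the registers by $\eta$ does not affect them. Passive transforms and the active transforms of \textsc{Reset} and \textsc{Step} preserve them. A complete \textsc{Load} makes $N$ a positive multiple of $P_{n_0}$, so all transforms of \textsc{Load} preserve them too.

After an active \textsc{Jump}, the new value of $N_{[j]}$ is
\begin{equation}\label{eq:jump}
\eta\sum_i\langle N,J_i\rangle_j\,(K_i)_{[j]}.
\end{equation}
By Lemma~\ref{lem:orth}, term $i$ vanishes unless $dm+i=n$. So (c2) holds with $F(n)$ in place of $n$.

Since $n\ne1$, the same lemma gives $\langle N,P_1\rangle_j=0$ for all $j$. Hence an active \textsc{Check} produces $Z_{[j]}=0$ for all $j$, that is, $Z=0$. Finally, \textsc{Shuffle} and \textsc{Compare} fix the state.

All descendants of such a state therefore lie in $\mathcal E_c$. The state is stable of level $c$. \qed

\subsection{Proof of Proposition~\ref{prop:fixed} for $n_0\in\mathcal N$}
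Suppose that $g_{n_0}$ has a stable channel of level $c$. The first transform of \textsc{Shuffle} turns it into a stable state. By Proposition~\ref{prop:machine}(b), one more transform gives $I(V)=c$. The active transforms used below leave this $V$ fixed.

Perform a complete \textsc{Load}. Then $N\in\mathcal B\otimes\mathcal B$, and $N_{[1]}$ is a non-zero multiple of $(P_n)_{[1]}$ with $n=n_0$. Suppose that this property holds for some $n=dm+i$. Apply \textsc{Reset}, then \textsc{Step} $m$ times, and then \textsc{Jump}, all actively. By~\eqref{eq:jump} and both parts of Lemma~\ref{lem:orth}, the property now holds for $F(n)$.

After finitely many rounds we reach $n=1$, so that $\langle N,P_1\rangle_1\ne0$. An active \textsc{Check} gives
\[
Z_{[j]}=\eta\,\langle N,P_1\rangle_j^2\,m_j(C)\,C\qquad(j\ge0).
\]
For $P=Z$, every term of~\eqref{eq:I} is non-negative and the term $j=1$ is positive. Thus $I(Z)>0$, and the first transform of \textsc{Compare} changes the symmetric capacity. This contradicts stability. By Theorem~\ref{thm:stable}, $g_{n_0}$ is polarizing. \qed

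\section{Reduction to Size Two}
\begin{proposition}\label{prop:two}
From any kernel $g$ one can compute a kernel $\tilde g$ of size $2$, on a larger alphabet, with the following properties. If $g$ has a stable channel of level $c$, so does $\tilde g$. If $g$ is polarizing, so is $\tilde g$.
\end{proposition}
\begin{proof}
Taking the sum with an identity kernel does not change the stable channels. We may thus assume that $\ell=2^n$ with $n\ge1$.

For $x,x'\in\mathcal X^\ell$, let $\tau_0(x,x')$ and $\tau_1(x,x')$ be the first and second halves of
\[
(x_0,x_0',x_1,x_1',\dotsc,x_{\ell-1},x_{\ell-1}').
\]
This defines a kernel of size $2$ on $\mathcal X^\ell$. We also write $\tau_0,\tau_1$ for its transforms. For a channel $Q$ on $\mathcal X^\ell$, let $Qg$ be the channel that sends $g(u)$ through $Q$. Let $Q^{\langle i\rangle}$ be its subchannel $u_i\to(y,u_0^{i-1})$.

Divide the positions of $u$ into $2^j$ consecutive blocks of equal length, numbered in binary. By induction on $j$, the input of $\tau_{b_j}\dotsm\tau_{b_1}(Qg)$ consists of block $b_1\dotsm b_j$ of $2^j$ independent copies of $u$, sorted by position. Its output consists of their channel outputs and all their earlier blocks. In particular,
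\begin{equation}\label{eq:tau}
\tau_{b_n}\dotsm\tau_{b_1}(Qg)=(Q^{\langle i\rangle})^{\otimes\ell},\qquad i=(b_1\dotsm b_n)_2 .
\end{equation}
If $Q=V^{\otimes\ell}$, then $Q^{\langle i\rangle}=V^{(i)}$. In that case, the symmetric capacity after $j$ steps is the mean of $I(V^{(i)})$ over the block.

A letter for $\tilde g$ is $z=(z_0,\dotsc,z_{n+1})$ with components $z_j\in\mathcal X^\ell$. The inverse of $\tilde g$ maps $(z,z')$ to
\begin{align*}
u_0&=\bigl(z_0,\ g^{-1}(z_0'),\ \tau_0(z_1,z_1'),\dotsc,\tau_0(z_n,z_n')\bigr),\\
u_1&=\bigl(z_{n+1},\ g^{-1}(z_{n+1}'),\ \tau_1(z_1,z_1'),\dotsc,\tau_1(z_n,z_n')\bigr).
\end{align*}
This is a bijection. Its two transforms send a product channel $Q_0\otimes\dotsb\otimes Q_{n+1}$ to the products with factors
\begin{equation}\label{eq:shift}
(Q_0,\,Q_0g,\,\tau_0Q_1,\dotsc,\tau_0Q_n),\qquad
(Q_{n+1},\,Q_{n+1}g,\,\tau_1Q_1,\dotsc,\tau_1Q_n).
\end{equation}

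Let $W$ be stable of level $c$ for $g$. Consider products in which $Q_0$ and $Q_{n+1}$ have the form $V^{\otimes\ell}$, and $Q_j$ has the form $\tau_{b_{j-1}}\dotsm\tau_{b_1}(V^{\otimes\ell}g)$ for $1\le j\le n$. Here $V$ is any descendant of $W$, and both $V$ and the word may vary with the factor. By~\eqref{eq:tau} and~\eqref{eq:shift}, this class is closed under both transforms. Every factor has symmetric capacity $c$. Hence these products are stable of level $c$ for $\tilde g$.

Now let $g$ be polarizing, and suppose that $\tilde g$ has a stable channel of level $c$. Apply the word $0^{n+1}$. Along this word no earlier inputs are revealed, and distinct components depend on disjoint sets of components of the original letters. After $n+1$ steps, only original components of index $0$ are involved. Distinct components then depend on disjoint sets of letters. So the resulting stable channel is a product.

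By~\eqref{eq:tau} and~\eqref{eq:shift}, the word $0b_1\dotsm b_n1$ replaces $Q_0$ by $(Q_0^{\langle i\rangle})^{\otimes\ell}$. After one such word, $Q_0=V^{\otimes\ell}$ for some $V$. Further such words give $Q_0=(V^b)^{\otimes\ell}$ for any $b$. By Theorem~\ref{thm:stable}(d), we can make $Q_0$ tend to the useless or the noiseless channel.

Finally, apply $0^{n+1}$ again. The result is a continuous function of $Q_0$ alone, and it is useless or noiseless when $Q_0$ is. Its symmetric capacity is always $c$, so $c\in\{0,1\}$. This is a contradiction, and $\tilde g$ is polarizing by Theorem~\ref{thm:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:fixed} and~\ref{prop:two} and Theorem~\ref{thm:stable}, each of $g_{n_0}$ and $\tilde g_{n_0}$ is polarizing if and only if $n_0\in\mathcal N$. The first sequence has a fixed alphabet. The second has size $2$, and its sum with an identity kernel has any prescribed size $\ell>2$. Proposition~\ref{prop:conway} gives the first two statements.

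If $n_0\in\mathcal N$, these kernels also polarize in the multilevel sense. If $n_0\notin\mathcal N$, take a stable channel of level $c<\log_q2$. Quantize its output to one bit so that the resulting channel $W$ is not useless. Then $I(W^b)\le c$ for every $b$, while $\mathbb E[I_\infty]=I(W)>0$. With positive probability, $0<I_\infty<\log_q2$, so $I_\infty$ is not the logarithm of an integer. Hence multilevel polarization fails, already for a channel with two outputs.
\end{proof}

\backmatter
\chapter*{Summary}
A kernel is polarizing exactly when it has no stable channel. For systematic kernels this reduces to a finite test on supports, and for binary kernels the only exceptions to polarization are decision trees. For general kernels no algorithmic test exists, whether one fixes the size $\ell\ge2$ or a suitable alphabet.

The alphabet size $q_0$ given by the proof is a very large power of two. We have not determined the smallest alphabet for which the problem is undecidable. In particular, decidability remains open for non-systematic kernels on alphabets of odd prime size.

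\begin{thebibliography}{99}
\bibitem{Ar} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.
\bibitem{Co} J.~H. Conway, ``Unpredictable iterations,'' in \emph{Proc. 1972 Number Theory Conference}, Univ. of Colorado, Boulder, 1972, pp.~49--52.
\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'{\i}a, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' arXiv:1601.06101.
\bibitem{GR} N.~Goela and M.~Raginsky, ``Channel polarization through the lens of Blackwell measures,'' arXiv:1809.05073.
\bibitem{KSU} S.~B. Korada, E.~{\c S}a{\c s}o{\u g}lu, and R.~Urbanke, ``Polar codes: Characterization of exponent, bounds, and constructions,'' arXiv:0901.0536.
\bibitem{La} C.~Lanczos, ``An iteration method for the solution of the eigenvalue problem of linear differential and integral operators,'' \emph{J. Res. Nat. Bur. Standards}, vol.~45, pp.~255--282, 1950.
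\bibitem{Mo} R.~Mori, ``Properties and construction of polar codes,'' thesis, Kyoto University, 2010, arXiv:1002.3521.
\bibitem{MT1} R.~Mori and T.~Tanaka, ``Channel polarization on $q$-ary discrete memoryless channels by arbitrary kernels,'' arXiv:1001.2662.
\bibitem{MT2} R.~Mori and T.~Tanaka, ``Source and channel polarization over finite fields and Reed--Solomon matrices,'' arXiv:1211.5264.
\bibitem{Na1} R.~Nasser, ``Ergodic theory meets polarization. II: A foundation of polarization theory,'' arXiv:1406.2949.
\bibitem{Na2} R.~Nasser, ``Continuity of channel parameters and operations under various DMC topologies,'' arXiv:1701.04466.
\bibitem{Na3} R.~Nasser, ``On the convergence of the polarization process in the noisiness/weak-$*$ topology,'' arXiv:1810.10821.
\bibitem{PSLEV} N.~Presman, O.~Shapira, S.~Litsyn, T.~Etzion, and A.~Vardy, ``Binary polarization kernels from code decompositions,'' arXiv:1410.8433.
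\bibitem{RU} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{STA} E.~{\c S}a{\c s}o{\u g}lu, E.~Telatar, and E.~Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' arXiv:0908.0302.
\end{thebibliography}

\end{document}
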